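# Multi-time-step adaptive lattice gas algorithm: closed form and quantum implementation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum version of the adaptive lattice gas algorithm (ALGA) is measured and reinitialized at every step, so that $T$ steps on $N$ sites cost $\Omega(NT)$. We remove this requirement for nonlinear low-Mach flows, shocks included. Let $\delta$ be the amplitude of the flow and $R=1+\delta^2T$ its Reynolds number. We prove that, when $\delta R\log^2T$ is small, an explicit formula gives the state of the ALGA, and of the D1Q3 lattice Boltzmann method, with small relative error for arbitrary initial data. Evaluating the formula in superposition prepares the final state with a single measurement. For initial data resolved by the grid, the numbers of qubits, gates and input queries at fixed accuracy are polylogarithmic in $N$ and $T$, uniformly in $R$. When $\delta R^2\log^2T$ is also small, reading one population to relative accuracy $\varepsilon$ takes $\tilde\Theta(R/\varepsilon)$ quantum queries, against $\tilde\Theta(R^2/\varepsilon^2)$ classical ones.

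## I. Introduction

Lattice gas algorithms and the lattice Boltzmann method (LBM) evolve a fluid by alternating local collisions with streaming. A quantum computer can store $N$ sites in $O(\log N)$ qubits and stream them cheaply, but the collision is nonlinear and dissipative. The ALGA of Fonio, Sagaut, Budinski and Lahtinen [1] stores the nonlinear term in an extra amplitude, which is recomputed by tomography after each step. The total cost is $\Omega(NT)$. Its authors left open a multi-time-step version of cost $O(T\log^2N)$, and noted that direct concatenation would succeed with probability $2^{-T}$.

Other approaches remove part of this obstacle. The steps of a Burgers lattice gas can be concatenated without failure, using $\Theta(N)$ qubits [2]. Space-time encodings use a number of qubits that grows with $T$ [3]. Carleman linearization converges when dissipation dominates the nonlinearity [4], and its convergence is a bottleneck for the LBM [5]. Yao and Succi [6] obtain $O(\log^2N)$ gates per step and polynomial overhead in two dimensions, for a second-order truncation that is valid up to about the advective time. For scalar equations, there are quantum algorithms based on the Cole–Hopf transformation [7,8]. Ye, Ma and Chen [9] give tight query bounds for the entropy production of inviscid Burgers flow, using running integrals of the data and approximate counting. We use both of these tools.

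Here we treat the ALGA itself, which conserves mass and momentum, beyond the time at which shocks form. We do not concatenate the steps. We approximate their composition in closed form, with a proved error bound. The reduction of weak sound waves to Burgers equations is classical [10,11], as are the phase shifts between crossing waves [12] and the staggered invariants of lattice gases [13]. What we add is an estimate for the discrete scheme that is uniform in $N$, assumes no smoothness or decay of the data, and grows only polynomially with the Reynolds number. To our knowledge, it gives the first quantum algorithm for the ALGA or the athermal LBM with an error guarantee through shock formation and a cost polylogarithmic in both $N$ and $T$.

Sec. II recalls the ALGA and relates it exactly to the LBM. Sec. III proves the closed form. Sec. IV gives the quantum algorithm and its complexity, and Sec. V applies it to a cosine wave. All results are analytical.

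## II. Classical lattice gas algorithms

### A. Adaptive lattice gas

The lattice is periodic with $N$ sites, $N$ a power of two. Each site carries populations $n_v$ with velocities $v=-1,0,1$. They are real numbers, as in the simulations of [1]. Let $\rho=\sum_vn_v$, $j=\rho u=n_+-n_-$ and $e=(1,-2,1)$. The update is

$$n_v(x+v,t+1)=n_v(x,t)+e_v\Xi,\qquad \Xi=\tfrac12\lambda_sn_0-\lambda_c\min(n_+,n_-),\tag{1}$$

with the local adaptation

$$\lambda_c=\lambda_s\frac{2-3u^2}{1-3|u|+3u^2}.\tag{2}$$

We fix $0<\lambda_s<1/2$, so that $0<\lambda_c<1$ near the rest state $w=(1/6,2/3,1/6)$. All constants, including those implied by $\lesssim$ and $O(\cdot)$, depend only on $\lambda_s$.

### B. Lattice Boltzmann method

Put $P=n_++n_-$, so that $n_0=\rho-P$ and $2\min(n_+,n_-)=P-\rho|u|$. Eq. (2) gives $\lambda_s+\lambda_c|u|=(\lambda_s+\lambda_c)(1/3+u^2)$. Hence

$$\Xi=-\frac{\omega}{2}\Big(P-\frac\rho3-\rho u^2\Big),\qquad \omega=\lambda_s+\lambda_c=\frac{3\lambda_s(1-|u|)}{1-3|u|+3u^2}.\tag{3}$$

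The ALGA is therefore exactly a BGK scheme with a velocity-dependent rate. At rest the rate is $\omega_0=3\lambda_s$, and the relaxation time is $\tau=1/(3\lambda_s)$. Ref. [1] left this relation open. Its fit $\tau\approx0.75$ at $\lambda_s=0.436$ agrees with the predicted value $0.76$.

Write $f=n-w$ and $z=P-\rho/3=\zeta\cdot f$, with $\zeta=(2/3,-1/3,2/3)$. If $\mathcal S$ denotes streaming, then

$$f(t+1)=\mathcal Gf(t)+\tfrac12\mathcal Se\,q(t),\qquad \mathcal G=\mathcal S\big(1-\tfrac12\omega_0e\zeta^{\mathsf T}\big),\tag{4}$$

where

$$q=\omega j^2/\rho-(\omega-\omega_0)z=\omega_0j^2+O(|f|^3+|f||z|).\tag{5}$$

Only Eqs. (4) and (5) enter Sec. III. Our results therefore also hold for the standard D1Q3 LBM with any fixed rate $\omega_0\in(0,2)$.

## III. Closed form of the adaptive lattice gas

Assume only that $|f_v(x,0)|\le\delta$ for all $x,v$. For $T\ge1$ define

$$R=1+\delta^2T,\qquad L=\log(T+2),\qquad W=\delta T+\sqrt T,\qquad \kappa=\delta RL^2 .$$

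Up to constants, $\delta$ is the Mach number, and $R-1$ is the Reynolds number based on the advective distance $\delta T$. Note that $W^2\le2TR$.

Let $c=1/\sqrt3$ and $\nu=(\tau-1/2)/3$. The scheme has three slow modes, with speeds $mc$: two sound waves ($m=\pm1$) and the staggered momentum ($m=0$). Their vectors, dual vectors, signs and diffusivities are as follows.

| $m$ | $p_m$ | $\tilde p_m$ | $\phi_m(x,t)$ | $\nu_m$ |
|---|---|---|---|---|
| $\pm1$ | $w_v(1\pm v/c)$ | $(1\pm v/c)/2$ | $1$ | $\nu$ |
| $0$ | $w_vv/c$ | $v/c$ | $(-1)^{x+t}$ | $9\nu/2$ |

Let $\chi(y)=\frac12\cos^2(\pi y/4)$ for $|y|\le2$, and zero otherwise. Its even translates sum to $1/2$, and so do its odd translates. The initial profiles

$$r_m^0(y)=\sum_{x\in\mathbb Z}\chi(y-x)\,\phi_m(x,0)\,\tilde p_m\cdot f(x,0)\tag{6}$$

satisfy $|r_m^0|\le4\delta$. Let $U_m$ solve

$$\partial_tU_m+mc\,U_m\partial_yU_m=\nu_m\partial_y^2U_m,\qquad U_m(\cdot,0)=r^0_m .\tag{7}$$

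Each mode is displaced by the sound waves that it crosses, so we evaluate $U_m$ at

$$X_\pm(x)=x\mp cT\pm\frac12\int_{x-cT}^{x+cT}r^0_\mp,\qquad X_0(x)=x-3\int_{x-cT}^xr_+^0+3\int_x^{x+cT}r^0_- .\tag{8}$$

The closed form is

$$f^*(x)=\sum_m\phi_m(x,T)\,p_m\,U_m\big(X_m(x),T\big).\tag{9}$$

**Theorem 1.** There is $\kappa_0>0$ such that, if $\kappa\le\kappa_0$, then $|f(x,t)|\lesssim\delta$ for all $t\le T$, and

$$\|f(T)-f^*\|_{\rm rms}\lesssim\delta\big(T^{-1/2}+\sqrt\kappa\big),\qquad \|f(T)-f^*\|_\infty\lesssim\delta\big(T^{-1/2}+\sqrt{\kappa R}\big).$$

Here $\|\cdot\|_{\rm rms}$ is the root mean square over the sites.

The proof occupies the next two subsections and is by induction on $T$. Along with $f$ we construct continuous fields $r_m$. We assume that $|f_v|\le C_1\delta$ and $|r_m|\le5\delta$ at all integer times before $T$. The constant $C_1$ is fixed at the end, and $\kappa_0$ after it.

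### A. From the lattice to a continuous system

Let $G_t(x)$ and $K_t(x)$ be the convolution kernels on $\mathbb Z$ of $\mathcal G^t$ and $\frac12\mathcal G^{t-1}\mathcal Se$. Let $\Gamma_m$ solve $(\partial_t+mc\,\partial_y-\nu_m\partial_y^2)\Gamma_m=0$ with initial value $\chi$. Put $b_\pm=\pm1/(2c\omega_0)$ and $b_0=3/(2c\omega_0)$. The Appendix proves that, for $t\ge1$,

$$\begin{aligned}
&\sum_x\Big|G_t(x)-\sum_m\phi_m(x,t)\,p_m\tilde p_m^{\mathsf T}\,\Gamma_m(x,t)\Big|\lesssim t^{-1/2},\\
&\sum_x\Big|K_t(x)+\sum_m\phi_m(x,t)\,p_mb_m\int_{t-1}^t\partial_x\Gamma_m(x,s)\,ds\Big|\lesssim t^{-1}.
\end{aligned}\tag{10}$$

Define $r_m$ on $\mathbb R\times[0,T]$, with initial value $r_m^0$, by

$$\begin{aligned}
&\partial_tr_m+mc\,\partial_yr_m+\partial_yF_m=\nu_m\partial_y^2r_m,\\
&F_m(y,t)=b_m\sum_x\chi(y-x)\,(\phi_mq)(x,\lfloor t\rfloor).
\end{aligned}\tag{11}$$

These equations are driven by the true lattice solution, and they hold classically between integer times. By hypothesis $|F_m|+|\partial_yF_m|\lesssim\delta^2$. The maximum principle on each time step then gives $|r_m|\lesssim\delta$ on $[0,T]$.

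Set $\mu(t)=\delta(1+t)^{-1/2}+\delta^2L$. Then $\delta^2\le\mu\lesssim\delta$ and

$$\int_0^T\mu\lesssim\delta LW,\qquad\int_0^T\mu^2\lesssim\delta\kappa,\qquad\mu(T)\lesssim\delta LW/T .\tag{12}$$

Compare the Duhamel formulas for Eqs. (4) and (11) using Eq. (10). At integer points this gives

$$f=\sum_m\phi_mp_mr_m+O(\mu).\tag{13}$$

The part $\delta(1+t)^{-1/2}$ of this error comes from the initial data, so its constant $C_0$ does not depend on $C_1$.

Differentiating the Duhamel formula for $r_m$ gives

$$|\partial_yr_m|\lesssim\delta(1+t)^{-1/2}+\delta^2\int_0^t\min(s^{-1/2},s^{-1})\,ds\lesssim\mu .\tag{14}$$

The same formula, started at $\lfloor t\rfloor$, shows that $r_m$ changes by $O(\mu)$ within a time step. So in the sum defining $F_m(y,t)$ we may use Eq. (13) with the fields frozen at $(y,t)$. This gives $z=O(\mu)$ and

$$q=\omega_0c^2(r_+-r_-+\phi_0r_0)^2+O(\delta\mu).$$

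The sum against $\chi$ removes the terms of alternating sign. Therefore

$$F_m=\frac\alpha2r_m^2+a\,r_m+g+O(\delta\mu),\tag{15}$$

where

$$\alpha=mc,\qquad a=\sum_{l\ne m}\beta_{ml}r_l,\qquad g=\frac\alpha2\sum_{l\ne m}r_l^2,$$

and $\beta_{\pm\mp}=\mp c$, $\beta_{0\pm}=\pm3c$, $\beta_{\pm0}=0$.

### B. Decoupling of the modes

The terms $ar_m$ and $g$ are as large as the Burgers flux, and a Gronwall estimate would lose a factor $e^{O(R)}$. We avoid this loss by removing them with two correctors and applying the maximum principle to primitives.

Fix $m$ and $x\in\mathbb R$. Use the frame that moves with speed $mc$ and whose origin reaches $x$ at time $T$. In this frame, mode $l$ has speed $c_l=(l-m)c$, which is nonzero for $l\ne m$. Eq. (11) defines primitives $V_l$ with $V_l(0,0)=0$ and

$$\partial_yV_l=r_l,\qquad\partial_tV_l+c_lr_l=J_l:=\nu_l\partial_yr_l-F_l=O(\mu).\tag{16}$$

It also gives

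$$\partial_tr_l^2+\partial_y(c_lr_l^2-2r_lJ_l)=-2J_l\partial_yr_l .$$

**Correctors.** Define

$$\sigma=-\sum_{l\ne m}\frac{\beta_{ml}}{c_l}V_l,\qquad
\theta=-\frac\alpha2\sum_{l\ne m}\Big[\frac1{c_l}\int_0^yr_l^2\,dy'-\int_0^tr_l^2(0,s)\,ds\Big],$$

and $D=\alpha\sum_{l\neq m}c_l^{-1}\int_0^yJ_l\partial_yr_l\,dy'$. The preceding identities and Eq. (14) give $|D_y|\lesssim\mu^2$ and

$$\begin{aligned}
\sigma_t&=a+O(\mu),&|\sigma_y|&\lesssim\delta,&|\sigma_{yy}|&\lesssim\mu,\\
\theta_t&=g+D+O(\delta\mu),&|\theta_y|&\lesssim\delta^2,&|\theta_{yy}|&\lesssim\delta\mu .
\end{aligned}\tag{17}$$

The coordinate $\xi=y-\sigma(y,t)$ has $\xi_y=1+O(\delta)$, so we may regard $D$ as a function of $(\xi,t)$. Let $H$ solve

$$H_t+\frac\alpha2H_\xi^2-\nu_mH_{\xi\xi}=D,\qquad H(\cdot,0)=V_m(\cdot,0).$$

Then $\tilde U=H_\xi$ solves Eq. (7) with an added force $O(\mu^2)$, and

$$|\tilde U|\le4\delta+O(\delta\kappa),\qquad|\tilde U_\xi|\lesssim\delta t^{-1/2}+\delta^2 .\tag{18}$$

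The first bound is the maximum principle. For the second, take $t-t_0=\min(t,c_*\delta^{-2})$ with $c_*$ a small constant, and let $Y=\sup_{t_0<s\le t}\sqrt{s-t_0}\,\|\tilde U_\xi(s)\|_\infty$. Duhamel's formula from $t_0$ gives $Y\lesssim\delta+\sqrt{c_*}\,Y+\delta^2L^2$, hence $Y\lesssim\delta$. Both bounds also hold for the unforced solution $U$, which is $U_m$ with its origin moved to $x-mcT$.

**Comparison with the forced solution.** Put $\tilde V=H(y-\sigma,t)-\theta$. By Eqs. (17) and (18),

$$\tilde V_t=H_t-\tilde U\sigma_t-\theta_t,\qquad\tilde V_y=\tilde U+O(\delta^2),\qquad\tilde V_{yy}=\tilde U_\xi+O(\delta\mu+\delta^2t^{-1/2}).$$

Together with Eqs. (15) and (16), this shows that $\Delta=V_m-\tilde V$ satisfies

$$\Delta_t+B\Delta_y-\nu_m\Delta_{yy}=O(\delta\mu+\delta^2t^{-1/2}),\qquad|\Delta(y,0)|\lesssim\delta^2|y|,$$

with $B=a+\alpha(r_m+\tilde V_y)/2=O(\delta)$.

For large $C$, the function $\sqrt{y^2+T}+C(\delta+T^{-1/2})t$ is a supersolution of the homogeneous equation. The maximum principle for functions of linear growth gives

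$$|\Delta(y,T)|\lesssim\delta^2LW\qquad(|y|\le2W).$$

Also $|\Delta_{yy}(\cdot,T)|\lesssim\delta LW/T$. Taylor's formula with step $\sqrt{\delta T}\le W$ then gives $|\Delta_y|\lesssim\delta\sqrt\kappa$, that is,

$$r_m(y,T)=\tilde U\big(y-\sigma(y,T),T\big)+O(\delta\sqrt\kappa)\qquad(|y|\le W).\tag{19}$$

Since $x$ is arbitrary, Eqs. (18) and (19) give $|r_m(\cdot,T)|\le5\delta$ for small $\kappa_0$. Eq. (13) then gives $|f_v(\cdot,T)|\le(16+C_0)\delta$. The choice $C_1=16+C_0$ closes the induction.

**Removing the force.** The difference $\eta=\tilde U-U$ vanishes initially and obeys

$$\partial_t|\eta|+\partial_\xi\big(\tfrac\alpha2(\tilde U+U)|\eta|\big)\le\nu_m\partial_\xi^2|\eta|+O(\mu^2).$$

Integrate against $1/\cosh(\xi/W)$. The derivatives of this weight produce a growth rate $O(\delta/W+W^{-2})=O(1/T)$, so

$$\int_{|\xi|\le3W}|\eta(\xi,T)|\,d\xi\lesssim W\delta\kappa .$$

At time $T$ we have $|\eta|\lesssim\delta$ and $|\eta_\xi|\lesssim\delta W/T$. Two bounds follow on $|\xi|\le2W$:

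- Pointwise, $\eta^2\lesssim(\delta W/T)\,W\delta\kappa\lesssim\delta^2\kappa R$.
- Over any $W$ or more points spaced by at least $1/2$, the mean of $\eta^2$ is $O(\delta^2\kappa+\delta^2/T)$.

**Identifying the shift.** Integrating Eq. (16) along lines of speed $c_l$ gives $V_l(y,T)=V_l(y-c_lT,0)+O(\delta LW)$. Hence, for $|y|\le W$,

$$\sigma(y,T)=\sum_{l\ne m}\beta_{ml}\int_0^Tr_l(y-c_ls,0)\,ds+O(\delta LW).$$

In the fixed frame, the main term is the shift in Eq. (8). The remainder changes $U$ by $O(\delta LW\cdot\delta W/T)=O(\delta\kappa)$.

The points $y-\sigma(y,T)$ lie in $|\xi|\le CW$. The two bounds on $\eta$ hold on this interval too, since the weight is bounded below there. Combining them with Eqs. (13) and (19) gives the uniform estimate of Theorem 1. It also gives the mean-square estimate over the sites within distance $W$ of $x$. Averaging over $x$ completes the proof. ∎

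## IV. Quantum implementation

The input is the bound $\delta$ and an oracle that writes $f(x,0)$ in binary. The notation $\tilde O$ hides polynomials in the word length and in $\log(NT/\varepsilon\delta)$. A query costs $\tilde O(1)$ gates for data given by an elementary formula, and $\tilde O(N)$ gates for an arbitrary table. Lower bounds on the number of copies of an input state [14] concern a different input model.

We prepare the state used in [1],

$$|\Psi\rangle\propto\sum_x|x\rangle\big(n_0|00\rangle+n_+|01\rangle+n_-|10\rangle+\lambda_c\min(n_+,n_-)|11\rangle\big),\tag{20}$$

at time $T$. It lies within $O(\delta)$ of the rest state, so we require an error $O(\varepsilon\delta)$. We also prepare the state without background, $|\Phi\rangle\propto\sum_{x,v}f_v(x,T)|x,v\rangle$.

**Theorem 2.** Let $\kappa\le\kappa_0$ and $T^{-1/2}+\sqrt\kappa\le\varepsilon\le1/2$. Put

$$Q=\varepsilon^{-1}\big[\min(R,\varepsilon^{-2})+\sqrt R\,\big].$$

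If the initial momentum is resolved, meaning $|j(x+1,0)-j(x,0)|\le\varepsilon\delta$ for all $x$, omit the term $\sqrt R$, so that $Q\le\varepsilon^{-3}$. Then $|\Psi\rangle$ can be prepared with error $O(\varepsilon\delta)$ by a circuit whose only measurement is final and succeeds with probability $1-O(\delta)$. The circuit uses either

- (a) $\tilde O(Q)$ queries, gates and qubits, or
- (b) $\tilde O(Q^2)$ queries and gates, and $\tilde O(1)$ qubits.

In case (b) the circuit is drawn at random, and for each input it is correct with probability at least $0.99$. With $A=1+\delta/\|f(T)\|_{\rm rms}$, the state $|\Phi\rangle$ is obtained with error $O(A\varepsilon)$ at $O(A)$ times the cost.

We prove this in the next two subsections.

### A. Evaluating the closed form

For $m=\pm1$, let $V$ be a primitive of $r_m^0$. Hopf's formula [15] for the solution of Eq. (7) with viscosity $\bar\nu$ is

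$$\bar U(X)=\frac{\int(X-y)\,e^{-S/2\bar\nu}\,dy}{\alpha T\int e^{-S/2\bar\nu}\,dy},\qquad S(y)=\frac{(X-y)^2}{2T}+\alpha V(y).\tag{21}$$

We use $\bar\nu=\max\big(\nu,\ \varepsilon^2\delta^2T/\log(2/\varepsilon)\big)$. Put $\bar W=\delta T+\sqrt{\bar\nu T}$ and $\bar R=1+\delta^2T/\bar\nu$, so that $\bar R=\tilde O(\min(R,\varepsilon^{-2}))$. Rescaling space and time in Eq. (18) gives $|\bar U_X|\lesssim\delta\bar W/(\bar\nu T)$.

A minimizer $y_*$ of $S$ satisfies $|y_*-X|\lesssim\delta T$, and

$$0\le S(y)-S(y_*)=\frac{(y-y_*)^2}{2T}+O(\delta|y-y_*|).\tag{22}$$

It follows that

$$\bar\nu T/\bar W\lesssim\int e^{-(S-S(y_*))/2\bar\nu}\,dy\lesssim\bar W .\tag{23}$$

**Raising the viscosity.** A primitive of $\alpha\bar U$ is

$$-2\bar\nu\log\Big[(4\pi\bar\nu T)^{-1/2}\int e^{-S/2\bar\nu}dy\Big].$$

By Eq. (23), it differs from $\min S$ by $O(\bar\nu\log2\bar R)$. This bound increases with $\bar\nu$, so it also holds for the true solution $U$.

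Eq. (21) gives $\alpha\bar U_X\le1/T$, because the weighted mean of $y$ increases with $X$. The averages of $|\bar U_X|$ and $|U_X|$ over a period are thus at most $2/(cT)$. One integration by parts bounds the mean of $(U-\bar U)^2$ by $O(\bar\nu\log(2\bar R)/T)$. When $\bar\nu>\nu$, this is $O(\varepsilon^2\delta^2)$.

The points $X_m(x)$ cover one period with spacing $1+O(\delta)$, and both gradients are $O(\varepsilon\delta)$. The same bound therefore holds for the mean over these points.

**Required precision.** Put

$$\Lambda=C\sqrt{\log(1/\varepsilon\delta)},\qquad\gamma=\frac{\varepsilon}{C\Lambda^2\bar R},\qquad I=[X-\Lambda\bar W,\ X+\Lambda\bar W].$$

Each of the following changes $\bar U(X)$ by $O(\varepsilon\delta)$. Only the bound $|V'|\le4\delta$ is used.

1. *Restricting the integrals to $I$.* By Eqs. (22) and (23), the error is $O(e^{-\Lambda^2/32}\,\bar W/T)$.
2. *Changing $V$ by $O(\gamma\delta|I|)$ on $I$.* The weights change by a relative amount $O(\gamma\delta|I|/\bar\nu)$, which is $O(\varepsilon)$. The error is $O(\gamma\delta|I|^2/\bar\nu T)=O(\gamma\delta\Lambda^2\bar R)$.
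3. *Moving $X$ by $O(\gamma\delta T)$.* By the gradient bound, the error is $O(\gamma\delta\bar R)$.

The staggered mode $U_0$ is a Gaussian average of $r_0^0$, with gradient $O(\delta/\sqrt T)$. It suffices to know this average within $\varepsilon\delta$, and $X_0$ within $\varepsilon\delta T/\sqrt R$. For resolved data, Eq. (6) gives $r_0^0=O(\varepsilon\delta)$, and we drop this mode.

Apart from the Gaussian average, every task now has the same form. We are given an interval $I$ and a power of two $M=\tilde O(Q)$. We must estimate, within $\delta|I|/M$, the integrals of a profile from the left end of $I$ to $M$ equally spaced points. Between these points we hold $V$ constant, as item 2 allows. A profile is $O(\delta)$-Lipschitz and is evaluated with $O(1)$ queries, so its integrals can be replaced by sums on a fine grid.

**(a) Amplitude estimation.** The mean of a function with values in $[-1,1]$ can be estimated within $h$ using $O(1/h)$ quantum queries [16]. Taking medians reduces the failure probability at logarithmic cost.

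Each running integral is a sum over at most $1+\log_2M$ dyadic subintervals of $I$. For a subinterval of length $2^{-s}|I|$, accuracy $h$ of order $2^s/(M\log2M)$ suffices. The $2^s$ subintervals of one level therefore cost $\tilde O(M)$ together, and so do all levels. We make the total failure probability at most $\varepsilon^2$.

**(b) Sampling.** By Hoeffding's inequality and a union bound, $O(M^2\log(M/\varepsilon))$ uniform samples give all the integrals with failure probability $\varepsilon^2$. We draw their relative positions in $I$ once, independently for each task. We sort them and use them for every $x$.

One sweep adds each sample to a running sum. At each of the $M$ points, it adds the Gaussian integrals over the corresponding cell to the numerator and denominator of Eq. (21). These additions are reversible, and their scratch space is erased at once.

To work in fixed point, we first divide all weights by the largest one. Its exponent is located within $1$ by bisection, using sweeps that count the cells above a threshold. Thus $\tilde O(1)$ qubits suffice.

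The Gaussian average is a single mean. It costs $\tilde O(\varepsilon^{-1})$ by method (a) and $\tilde O(\varepsilon^{-2})$ by method (b).

### B. Circuit

**Algorithm 1: Multi-time-step quantum ALGA**

1. Prepare $N^{-1/2}\sum_x|x\rangle$.
2. Estimate the points $X_m(x)$ of Eq. (8).
3. Estimate the three modes at these points, and clip them to $[-4\delta,4\delta]$.
4. Compute the populations from Eq. (9), and the four-component vector $\psi(x)$ of Eq. (20).
5. Rotate two occupation qubits and a flag, so that flag $0$ carries $\psi(x)/\psi_{\max}$, as in [17].
6. Undo steps 2–4.
7. Measure the flag and the workspace. Accept if all are zero.

Here $\psi_{\max}$ bounds $|\psi|$ over all clipped estimates, so $|\psi|/\psi_{\max}=1-O(\delta)$. The accepted vector is

$$\frac1{\sqrt N\,\psi_{\max}}\sum_x|x\rangle\,\mathbb E[\psi(x)],$$

where $\mathbb E$ averages over the outcomes of the coherent estimators. Its squared norm is $1-O(\delta)$.

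In case (a), failed estimates change $\mathbb E[\psi(x)]$ by $O(\varepsilon^2\delta)$. In case (b), the estimators are deterministic once the samples are drawn. Markov's inequality shows that, with probability $0.99$, they fail on a fraction $O(\varepsilon^2)$ of the sites.

The vector $\psi$ is a Lipschitz function of the populations near $w$. In both cases, Theorem 1 and Sec. IV A therefore give an error $O(\varepsilon\delta)$.

For $|\Phi\rangle$, we load the estimate of $f/(C\delta)$ in step 5 and apply $O(A)$ rounds of amplitude amplification [16]. ∎

### C. Computational complexity

The cost remains polynomial in $R/\varepsilon$ outside the range of Theorem 2. If its hypotheses fail for some $\varepsilon\le1/2$, then either $T\lesssim\varepsilon^{-2}$ or $\kappa\gtrsim\varepsilon^2$. Since $T\le R/\delta^2=R^3L^4/\kappa^2$, in both cases $T=\tilde O(R^3/\varepsilon^4)$.

We can then replace steps 2–4 by a reversible evaluation of Eq. (1) on the light cone of $x$, in the spirit of [3]. Suppose that the trajectory stays in a fixed compact subset of the region $\rho>0$, $0<\lambda_c<1$. The update is Lipschitz there, so $O(T^2)$ operations on $O(T+\log(1/\varepsilon\delta))$ bits suffice. For such flows, $|\Psi\rangle$ is prepared with $\tilde O(\mathrm{poly}(R/\varepsilon))$ gates and queries **for every $N$, $T$ and $\varepsilon$**.

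The saving in $N$ and $T$ is not an exponential quantum advantage, since method (b) is a classical routine run in superposition. For reading one site, the advantage is exactly quadratic.

**Theorem 3.** Let $R\ge2$, $N\ge4T$ and $C\sqrt{\kappa R}\le\varepsilon\le1/C$, with $C$ large. Estimating $n_0(x,T)$ within $\varepsilon\delta$, with probability $2/3$, takes $\tilde\Theta(R/\varepsilon)$ quantum queries and $\tilde\Theta(R^2/\varepsilon^2)$ classical queries in the worst case. The quantum upper bound holds for every population, with $\tilde O(R/\varepsilon)$ gates and $\tilde O(1)$ qubits.

*Proof.* For the upper bounds, use the uniform estimate of Theorem 1, and Sec. IV A with $\bar\nu=\nu$. Each amplitude estimation is measured before the next begins.

For the lower bounds, put $d=\delta/2$ and $U_s(y)=-d\tanh(cdy/2\nu)$. This is a stationary solution of Eq. (7) for $m=1$. Place unknown signs $s_y=\pm1$ on an even number $M=\Theta(T)$ of sites in $[cT/2,3cT/2]$, and put $s_y=0$ elsewhere. Take

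$$f(y,0)=U_s(y)\,\mathbf 1_{|y|\le T}\;p_++d\,s_y\,p_- ,$$

and, after a translation, let $x$ be the site nearest to $cT$. Rounding these data to $O(\log T)$ bits has negligible effect, by items 2 and 3 of Sec. IV A.

With $Z=\sum_ys_y$, Eq. (8) gives $X_+=dZ/2+O(1)$ and $X_-=2cT+O(\delta T)$. The windows $I$ have length $O(\Lambda\delta T)\ll T$. On the window around $X_-$, the profile $r_-^0$ vanishes. On the window around $X_+$, the primitives of $r_+^0$ and $U_s$ differ by $O(\delta)$, which item 2 allows. The vector $p_0$ has no rest component. Hence

$$n_0(x,T)=\frac23-\frac{2d}3\tanh\frac{cd^2Z}{4\nu}+O(\varepsilon\delta).$$

The estimate therefore distinguishes $Z=Z_0$ from $Z=-Z_0$, for an even $Z_0=\Theta(\varepsilon/\delta^2)$ with a large enough constant. For large $C$ we have $\sqrt M\le Z_0\le M/2$.

Distinguishing the Hamming weights $(M\pm Z_0)/2$ takes $\Omega(M/Z_0)=\Omega(R/\varepsilon)$ quantum queries [18].

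For the classical bound, permute the signs at random, so that queries are draws without replacement. During the first $M/8$ draws, the two conditional probabilities lie in $[1/8,7/8]$ and differ by $O(Z_0/M)$. Each draw adds $O(Z_0^2/M^2)$ to the relative entropy. By Pinsker's inequality, $\Omega(M^2/Z_0^2)=\Omega(R^2/\varepsilon^2)$ queries are needed. ∎

## V. Cosine wave

Consider a low-amplitude version of the benchmark of [1],

$$n_v(x,0)=w_v\big(1+\delta\cos(2\pi x/N)\big).$$

The initial momentum vanishes, so the data are resolved, and a query costs $\tilde O(1)$ gates. Each sound wave has amplitude $\delta/2$ and breaks at time $T_b\simeq N/(\pi c\delta)$.

Take $\delta=N^{-2/3}$, and let $T$ be any fixed multiple of $T_b$. Then $T=\Theta(N^{5/3})$ and $R=\Theta(N^{1/3})$. The Reynolds number diverges with $N$, while the relative root-mean-square error in Theorem 1 is $O(N^{-1/6}\log N)$. At fixed accuracy, the costs are as follows.

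| Method | Total cost |
|---|---|
| Measurement and reinitialization [1] | $\Omega(N^{8/3})$ |
| Concatenation envisaged in [1] | $O(N^{5/3}\log^2N)$ |
| Any circuit that executes every step | $\Omega(N^{5/3})$ |
| Theorem 2(b) | $\mathrm{polylog}\,N$ gates and qubits |

## VI. Conclusions

We have shown that the ALGA is exactly a BGK scheme, and that its nonlinear low-Mach evolution has a closed-form approximation that survives shock formation. This gives a multi-time-step quantum algorithm without tomography or reinitialization. For resolved data and fixed accuracy, it uses polylogarithmically many gates and queries, for Reynolds numbers up to the inverse Mach number, apart from logarithms.

The results are restricted to one periodic dimension, and we have not evaluated their constants. Open directions are (1) removing the condition on $\delta R$ from Theorem 2; (2) including walls and forcing; (3) treating two dimensions, where vortical modes have no analogue of Eq. (21).

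## Appendix: Expansion of the lattice propagator

We prove Eq. (10). The symbol of $\mathcal G$ is

$$\hat{\mathcal G}(k)=\hat{\mathcal S}(k)\big(1-\tfrac12\omega_0e\zeta^{\mathsf T}\big),\qquad\hat{\mathcal S}=\mathrm{diag}(e^{-ikv}).$$

In the scalar product with weights $1/w_v$, streaming is unitary. The collision is self-adjoint, with eigenvalue $1$ on $e^\perp$ and $1-\omega_0$ on $e$.

An eigenvector with $|\lambda|=1$ must therefore lie in $e^\perp$ and be an eigenvector of $\hat{\mathcal S}$. This happens only at $k=0$, with the double eigenvalue $1$, and at $k=\pi$, with the simple eigenvalue $-1$ and eigenvector $p_0$.

The compression of $\mathrm{diag}(v)$ to $e^\perp$ has eigenvectors $p_\pm$ with distinct eigenvalues $\pm c$. Its expectation in $p_0$ is zero. A semisimple eigenvalue that splits completely at first order has analytic branches and projections [19, Ch. II, §2.3].

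Write $k=h$ for $m=\pm1$, and $k=\pi+h$ for $m=0$. The three projections are then $p_m\tilde p_m^{\mathsf T}+O(h)$. The eigenvalues are $\lambda_\pm=e^{-s}$ and $\lambda_0=-e^{-s}$, with $s=imch+O(h^2)$.

Let $\tilde p(k)$ be a left eigenvector, and put $\hat b=\frac12\tilde p^{\mathsf T}\hat{\mathcal S}e$. The eigenvalue equation reads

$$\tilde p_v\,(e^{-ikv}-\lambda)=\omega_0\hat b\,\zeta_v .\tag{A1}$$

For small $h\ne0$ we have $\hat b\ne0$. Otherwise $\tilde p$ would be a coordinate vector, for which $\hat b$ does not vanish. Since $e_v\zeta_v=2/3$, Eq. (A1) gives

$$\sum_v\frac1{1-\lambda e^{ikv}}=\frac3{\omega_0}=9\nu+\frac32 .$$

Expand using $(1-e^{-y})^{-1}=1/y+1/2+O(y)$. For $m=\pm1$ and $m=0$ respectively,

$$\frac1s+\frac{2s}{s^2+h^2}=9\nu+O(h),\qquad\frac{2s}{s^2+h^2}=9\nu+O(h).$$

In each case $s=imch+\nu_mh^2+O(h^3)$. Next use Eq. (A1) with $v=0$ for the sound waves and $v=1$ for the staggered mode. This gives $\hat b/\lambda_m=-ihb_m+O(h^2)$.

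Thus, for each mode, the two symbols in each line of Eq. (10) agree to leading order. Apply a smooth cutoff to small $h$, and remove the phase $e^{-imcht}$, together with the sign $(-1)^t$ when $m=0$. For some $a_0>0$, the remainder $\hat E$ in the first line satisfies

$$|\hat E|\lesssim(|h|+t|h|^3)\,e^{-2a_0h^2t}\lesssim t^{-1/2}e^{-a_0h^2t},\qquad|\hat E'|\lesssim e^{-a_0h^2t}.$$

The Cauchy–Schwarz inequality with weight $1+(x-mct)^2/t$, and Parseval's identity, give

$$\sum_x|E(x)|\lesssim t^{1/4}\|\hat E\|_2+t^{-1/4}\|\hat E'\|_2\lesssim t^{-1/2}.$$

In the second line the remainder has an extra factor $O(h)$, which gives $t^{-1}$.

All remaining parts of the lattice symbols have spectral radius uniformly below one. They decay exponentially in $t$, together with their $k$-derivatives. For $t\ge2$, Poisson summation shows the same for the sampled functions $\Gamma_m$ outside the cutoffs. At $t=1$, all terms in Eq. (10) are summable with fixed bounds. This proves Eq. (10). ∎
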